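# Sparse certificates for edge connectivity in directed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *k-connectivity preserver* of a digraph is a spanning subgraph with the same $i$-edge-connected components for every $i\le k$. Some $n$-vertex digraphs need $kn$ edges. The best known upper bounds, due to Hoppenworth, Saranurak and Wang, are $O(k4^k n\log n)$ and $O(n\sqrt{kn})$. We prove that $O(kn\log n)$ edges always suffice, and that $O(n)$ edges suffice for every fixed $k$. Both bounds hold for every inclusion-minimal preserver, so a polynomial-time greedy algorithm attains them.

## 1. Introduction

Digraphs are finite and loopless, and may have parallel edges. Let $\lambda(u,v)$ be the maximum number of edge-disjoint paths from $u$ to $v$, and put
$$\kappa(u,v)=\min\{\lambda(u,v),\lambda(v,u)\}.$$
The classes of the relation $\kappa\ge i$ are the $i$-edge-connected components. A spanning subgraph $H$ of $G=(V,E)$ is a **$k$-connectivity preserver** if
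$$\min\{k,\kappa_H(u,v)\}=\min\{k,\kappa_G(u,v)\}\qquad\text{for all }u\ne v.$$

Undirected graphs have preservers with $O(kn)$ edges, by Nagamochi and Ibaraki [11]. Every preserver of a $k$-edge-connected digraph has at least $kn$ edges. How many edges does a general digraph need?

### Previous results

| Setting | Edges | Source |
|---|---|---|
| $G$ is itself $k$-edge-connected | $O(kn)$ | Dalmazzo [5] |
| Only pairs containing one fixed root | $O(kn)$ | Lovász [10] |
| General, $k\le2$ | $O(n)$ | Georgiadis, Italiano, Laura, Parotsidis [6] |
| General | $\tilde O(k2^kn^{2-1/(k-1)})$ | Chakraborty, Choudhary [2] |
| General | $O(k4^kn\log n)$ | Hoppenworth, Saranurak, Wang [8] |
| General simple digraphs | $O(n\sqrt{kn})$ | Hoppenworth, Saranurak, Wang [8] |

Hoppenworth, Saranurak and Wang single out this all-pairs problem as the only variant of $k$-connectivity preservers whose bounds do not match [8, §1.3]. At $k=\log_2 n$, for example, the gap is $\tilde\Theta(\sqrt n)$.

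Their $O(k4^kn\log n)$ bound comes from a stronger object: a subgraph that preserves strong components after any $k-1$ edge failures. That route cannot close the gap. It requires exponential dependence on $k$ (see [8]), and Lee and Fan [9] recently proved that it requires $\Omega(n\log n)$ edges already for two failures.

### New results

Call an edge $e$ **$k$-critical** if $G-e$ is not a $k$-connectivity preserver of $G$.

**Theorem 1.** For every nonempty $W\subseteq V$, at most $13k|W|\log_2|W|$ $k$-critical edges have both ends in $W$. If $G$ is simple and $k\le n$, it has $O(kn\log(2n/k))$ $k$-critical edges.

**Theorem 2.** Every $n$-vertex digraph has at most $(2k)^{O(k)}n$ $k$-critical edges.

To construct a preserver, scan the edges and delete each one whose removal leaves a preserver of $G$. Each test takes polynomial time by maximum flows. Every edge of the final graph $H$ is $k$-critical in $H$. This gives the following.

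**Corollary.** Every digraph has a $k$-connectivity preserver with at most
$$n\cdot\min\{13k\log_2n,\ (2k)^{O(k)}\}$$
edges, computable in deterministic polynomial time.

Thus the optimal size is $\tilde\Theta(kn)$ for all $k$, and it is $\Theta(n)$ for every fixed $k$. To my knowledge, linear size was previously known only for $k\le2$. For simple digraphs, Theorem 1 improves on $O(n\sqrt{kn})$ whenever $k=o(n)$. I do not prove $O(kn)$ with an absolute constant, and that remains open.

The same bounds hold for any edge-minimal digraph meeting symmetric requirements $\lambda(u,v)\ge r(u,v)$, where $r(u,v)=r(v,u)\le k$. Indeed, all its edges are $k$-critical.

### The idea and its sources

The starting point is the single-source multipath preserver of Bilò, D'Angelo, Gualà, Leucci, Proietti and Rossi [1]. They compare optimal flows to two different targets. An exchange argument shows that the edges a distant target needs at a vertex $q$ can be taken from the solution for $q$ itself. Every edge is then charged to its own head, however many targets there are. Without costs, this phenomenon goes back to Lovász [10].

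Lemmas 3 and 4 give a cut form of this exchange and charging argument in which both the source and the target may vary. All that is required is that the sources, or the targets, lie behind one small cut. The rest of the paper finds such cuts.

I also borrow several standard ideas:

- analysing minimal preservers by a halving recursion, as in [8];
- repeatedly splitting a terminal set along minimum cuts, as in [4, 12];
- grouping vertices by their minimal minimum cuts to a root, as in [7];
- branching on a decreasing cut value, as for important separators [3].

The proofs use no external result except Menger's theorem.

## 2. Cuts and certificates

Write $d^+(X)$ and $d^-(X)$ for the numbers of edges leaving and entering $X\subseteq V$. Let $d(X,Y)$ count the edges between $X\setminus Y$ and $Y\setminus X$, in either direction. Counting each edge on both sides gives
$$d^+(X)+d^+(Y)=d^+(X\cap Y)+d^+(X\cup Y)+d(X,Y).\tag{1}$$
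Replacing $Y$ by its complement gives
$$d^+(X\setminus Y)+d^-(Y\setminus X)\le d^+(X)+d^-(Y).\tag{2}$$

For vertex sets $\sigma,\tau$, a *$\sigma$–$\tau$ cut* is a set $X$ with $\sigma\subseteq X\subseteq V\setminus\tau$. Let $\lambda(\sigma,\tau)$ be the minimum of $d^+(X)$ over these cuts, or $\infty$ if there are none. We omit braces around single vertices.

A **certificate** for an edge $e$ is a triple $(\sigma_e,\tau_e,X_e)$ such that $X_e$ is a minimum $\sigma_e$–$\tau_e$ cut, $d^+(X_e)\le k$, and $e$ leaves $X_e$. A **witness** is a certificate $(s_e,t_e,X_e)$ with single vertices $s_e,t_e$ that also satisfies
$$d^+(X_e)=\kappa(s_e,t_e).$$

Every $k$-critical edge $e$ has a witness. Indeed, some pair satisfies $\lambda_{G-e}(s,t)<\min\{k,\kappa_G(s,t)\}$. Deleting $e$ lowers $\lambda(s,t)$ by at most one. Hence $\lambda_G(s,t)=\kappa_G(s,t)\le k$, and $e$ leaves a minimum $s$–$t$ cut.

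Reversing all edges turns a certificate $(\sigma,\tau,X)$ into the certificate $(\tau,\sigma,V\setminus X)$, and takes witnesses to witnesses. "By symmetry" always refers to this operation.

**Lemma 3 (exchange).** Let $X$ be a minimum $\sigma$–$\tau$ cut and let $U\subseteq V$.

1. If $U\cap\tau=\emptyset$, and $g$ edges both leave $X$ and enter $U$, then $d^+(U\cap X)\le d^+(U)-g$.
2. If $U\cap\sigma=\emptyset$, and $g$ edges leave both $X$ and $U$, then $d^-(U\setminus X)\le d^-(U)-g$.

*Proof.* In part 1, $X\cup U$ is a $\sigma$–$\tau$ cut, so $d^+(X\cup U)\ge d^+(X)$. Also $d(X,U)\ge g$. Now apply (1). Part 2 follows by symmetry. ∎

**Lemma 4 (locality).** Consider a set of edges, each with a certificate. Fix $U\subseteq V$ and a vertex $v$.

1. At most $d^+(U)$ of the edges have tail $v$, have at least one end in $U$, and satisfy $\tau_e\cap U=\emptyset$.
2. At most $d^-(U)$ of the edges have head $v$, have at least one end in $U$, and satisfy $\sigma_e\cap U=\emptyset$.

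*Proof.* By symmetry it suffices to prove part 1. Let $e_1,\dots,e_m$ be the edges in question. Put $U_0=U$ and $U_i=U_{i-1}\cap X_{e_i}$. Lemma 3(1) applies at every step.

If $v\in U$, all $m$ edges leave $U_m$, so $m\le d^+(U_m)\le d^+(U)$.

If $v\notin U$, the head of each $e_j$ lies in $U_{i-1}\setminus U_i$ for some $i$. Then $e_j$ leaves $X_{e_i}$ and enters $U_{i-1}$. Summing Lemma 3(1) over all steps gives $0\le d^+(U_m)\le d^+(U)-m$. ∎

Fix a nonempty set $T$. For $v\notin T$, let $Z_v$ be the inclusion-minimal minimum $v$–$T$ cut. It is unique, because (1) shows that minimum cuts are closed under intersection. Let $Y_v$ be the corresponding set in the reversed graph. Thus $Y_v$ contains $v$, avoids $T$, and has minimum in-degree among such sets.

**Lemma 5.** Let $u,v\notin T$.

1. If $u\in Z_v$, then $Z_u\subseteq Z_v$. Likewise, if $u\in Y_v$, then $Y_u\subseteq Y_v$.
2. If $u\notin Y_v$ and $v\notin Z_u$, then $Z_u\cap Y_v=\emptyset$.

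*Proof.* For part 1, Lemma 3 gives $d^+(Z_u\cap Z_v)\le d^+(Z_u)$. The intersection is a $u$–$T$ cut, so it equals $Z_u$ by minimality. The statement for $Y$ is symmetric.

For part 2, we have $d^+(Z_u\setminus Y_v)\ge d^+(Z_u)$ and $d^-(Y_v\setminus Z_u)\ge d^-(Y_v)$. By (2), both are equalities. Minimality gives $Z_u\setminus Y_v=Z_u$. ∎

**Lemma 6 (small overlap).** Consider a nonempty finite family of sets, each of out-degree at most $k$. For some member, its intersection with the union of the other members has out-degree at most $2k$. The same holds for in-degrees.

*Proof.* Let the sets be $B_1,\dots,B_m$. Let $P_i$ consist of the vertices that lie only in $B_i$. An edge leaving $B_i\setminus P_i$ either leaves $B_i$ or has its head in $P_i$.

Summed over $i$, the first kind contributes at most $km$. An edge of the second kind leaves some other member of the family. It is counted for only one $i$, because the $P_i$ are disjoint. So the second kind also contributes at most $km$. Now average over $i$. ∎

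## 3. Proof of Theorem 1

**Proposition 7.** Let $|W|\ge2$, and let $\Gamma$ be the set of $k$-critical edges with both ends in $W$. There are disjoint subsets of $W$, each of size at most $|W|/2$, such that all but at most $13k|W|$ edges of $\Gamma$ have both ends in one of these subsets.

*Proof.* Fix a witness for every edge of $\Gamma$. When the edge is clear, we write it as $e=(a,b)$, with witness $(s,t,X)$.

**Peeling.** A set $D$ *splits* $A$ if both $A\cap D$ and $A\setminus D$ are nonempty. Call $D$ *light* if $|D\cap W|\le|W|/2$. Put $f(D)=\min\{d^+(D),d^-(D)\}$.

Start with $A_0=V$. As long as some set $D$ with $f(D)\le k$ splits $A_{j-1}$, do the following.

- Let $\mu_j\le k$ be the minimum of $f$ over all subsets of $V$ that split $A_{j-1}$.
- Choose $D_j$ inclusion-minimal among the light sets that split $A_{j-1}$ and attain $\mu_j$. Such a set exists because $f$ is invariant under complementation.
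- Put $C_j=A_{j-1}\cap D_j$ and $A_j=A_{j-1}\setminus D_j$.

Call $D_j$ an *out-set* if $d^+(D_j)=\mu_j$, and an *in-set* otherwise. The process ends with a nonempty set $A_J$. Choose $r\in A_J$, and define $Z_v,Y_v$ with $T=\{r\}$.

For every $v\in C_j$,
$$D_j=Z_v\ \text{ if $D_j$ is an out-set},\qquad D_j=Y_v\ \text{ if $D_j$ is an in-set}.\tag{3}$$
To see this for an out-set, note that every $v$–$r$ cut splits $A_{j-1}$. Hence $D_j$ is a minimum $v$–$r$ cut. Its subset $Z_v$ is light, splits $A_{j-1}$, and attains $\mu_j$, so $Z_v=D_j$. The other case is symmetric.

No witness cut splits $A_J$. So for each edge there is a first $j$ such that $D_j$ meets $\{s,t\}$. Call this $j$ the *index* of the edge. Then $s,t\in A_{j-1}$.

We now discard edges in five steps.

**Step 1: rooted edges (at most $2k|W|$).** Call an edge *rooted* if it has some certificate with $\tau=\{r\}$ or $\sigma=\{r\}$.

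Each vertex is the tail of at most $k$ edges of the first kind: apply Lemma 4(1), taking for $U$ the cut of one such certificate. By symmetry, each vertex is the head of at most $k$ edges of the second kind. Discard all rooted edges.

A set that splits $A_{j-1}$ separates $r$ from another vertex of $A_{j-1}$. If its out-degree is at most $\mu_j$, it is a minimum cut for that pair in one direction. Therefore:

> (∗) No remaining edge leaves a set that splits $A_{j-1}$ and has out-degree at most $\mu_j$.

Suppose a remaining edge of index $j$ had exactly one of $s,t$ in $D_j$. Then $d^+(X)=\kappa(s,t)\le f(D_j)=\mu_j$, contradicting (∗). So $s,t\in C_j$.

**Step 2: confining an edge to its set (at most $4k|W|$).** Consider an edge of index $j$, where $D_j$ is an out-set.

First suppose $A_j\not\subseteq X$. Then $X\cup D_j$ splits $A_{j-1}$, and $X\cap D_j$ is an $s$–$t$ cut. By (1),
$$d^+(X\cup D_j)=\mu_j\qquad\text{and}\qquad d(X,D_j)=0.$$
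The first equality and (∗) give $b\in D_j$. The second then gives $a\in D_j$.

Now fix a head $b$. Consider its edges whose index $j$ belongs to an out-set and satisfies $A_j\subseteq X$. Let $e_0$ be one with the smallest index $j_0$.

- Those of larger index have $s\in A_{j_0}\subseteq X_{e_0}$. There are at most $k$ of them, by Lemma 4(2) with $U=V\setminus X_{e_0}$.
- At most $k$ of index $j_0$ have an end outside $D_{j_0}$, by Lemma 4(2) with $U=V\setminus D_{j_0}$.

Discard both groups. Treat in-sets symmetrically, charging tails. Every remaining edge of index $j$ now has $a,b\in D_j$.

**Step 3: one index per vertex (at most $2k|W|$).** Fix a tail $a$, and consider its edges whose indices belong to out-sets. Let $j_0$ be the smallest such index, so $a\in D_{j_0}$. The edges of larger index have $t\notin D_{j_0}$. By Lemma 4(1) there are at most $k$ of them, and we discard them. Treat heads and in-sets symmetrically.

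Now all out-set edges with a given tail have the same index. The same holds for in-set edges with a given head.

**Step 4: hosts (at most $2k|W|$).** Scan $j=J,J-1,\dots,1$. *Keep* $D_j$ unless $C_j$ is contained in an already kept set. Then every $C_j$ lies in some kept set. We need two further facts.

- (a) Each $D_{j'}$ either contains $C_j$ or is disjoint from it.
- (b) A kept out-set and a kept in-set are disjoint.

Fact (a) is immediate for $j'\le j$. Let $j'>j$. If the two sets have the same type, (a) follows from (3) and Lemma 5(1).

Suppose they have opposite types and $C_j\not\subseteq D_{j'}$. Choose $u\in C_j\setminus D_{j'}$ and $v\in C_{j'}$. Since $v\notin D_j$, (3) and Lemma 5(2) give $D_j\cap D_{j'}=\emptyset$. This completes the proof of (a), and also proves (b).

Apply Lemma 6 repeatedly to the kept sets of each type, each time placing the chosen set last among those remaining. By (b), we obtain an order $B_1,\dots,B_m$ of all kept sets in which
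$$O_i=B_i\cap(B_1\cup\dots\cup B_{i-1})$$
has $d^+(O_i)\le2k$ if $B_i$ is an out-set, and $d^-(O_i)\le2k$ if it is an in-set. The sets $P_i=B_i\setminus O_i$ are disjoint and light.

The *host* of an edge of index $j$ is the first $B_i$ containing $C_j$. By (a), we have $s,t\in P_i$.

If the host has the same type as $D_j$, it contains $D_j$ by (3) and Lemma 5(1). It therefore contains $a$ and $b$.

Suppose $D_j$ is an out-set and the host $B_i$ is an in-set. By Step 3, the tail $a$ determines $j$, and hence $i$. Apply Lemma 4(1) with $U=V\setminus B_i$. At most $k$ such edges with tail $a$ have an end outside $B_i$. Discard them, and treat the opposite case symmetrically.

Every remaining edge with host $B_i$ now has $a,b\in B_i$ and $s,t\in P_i$.

**Step 5: overlaps (at most $3k|W|$).** Fix a tail $a$, and consider its edges whose hosts are out-sets. If there are any, let $B_h$ be the first kept set containing $a$. It is an out-set by (b), and $a\in P_h$.

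- Edges with a later host have $t\notin B_h$. There are at most $k$ of them, by Lemma 4(1) with $U=B_h$.
- At most $2k$ edges with host $B_h$ have their head in $O_h$, by Lemma 4(1) with $U=O_h$.

Discard both groups. Treat in-set hosts symmetrically, charging heads. By (b), no vertex is charged for both types.

Every remaining edge has both ends in one set $P_i\cap W$. In total we discarded at most $(2+4+2+2+3)k|W|=13k|W|$ edges. ∎

**Proof of Theorem 1.** Use induction on $|W|$. The case $|W|=1$ is trivial. Otherwise, Proposition 7 bounds the number of edges by
$$13k|W|+13k|W|\log_2(|W|/2)=13k|W|\log_2|W|.$$
For a simple digraph, start from $W=V$ and stop after $\lceil\log_2(n/k)\rceil$ rounds. All parts then have at most $k$ vertices, so together they span at most $kn$ edges. ∎

## 4. Proof of Theorem 2

We now recurse on connectivity instead of size, so the depth is at most $2k+1$. Edges are charged to sets with small boundary instead of single vertices. Put
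$$K=4k,\qquad c=K+2^{3K}.$$

### 4.1 Locality for sets

**Lemma 8.** Consider a set of edges, each with a certificate. Let $d^-(L)\le K$ and $d^+(Q)\le K$. At most $c$ of the edges leave $L$, have their tail in $Q$, and satisfy $\sigma_e\cap L=\tau_e\cap Q=\emptyset$.

*Proof.* We first prove the following claim for arbitrary disjoint sets $L,R$, by induction on $w=d^-(L)+d^+(R)$:

> At most $2^w-1$ of the edges go from $L$ to $R$ and satisfy $\sigma_e\cap L=\tau_e\cap R=\emptyset$.

If there is such an edge, let $X$ be its certificate cut. Let $g\ge1$ be the number of edges from $L$ to $R$ that leave $X$. Lemma 3 gives
$$d^-(L\setminus X)\le d^-(L)-g,\qquad d^+(R\cap X)\le d^+(R)-g.$$
In particular $2g\le w$. Every other edge in question goes from $L\setminus X$ to $R$, or from $L$ to $R\cap X$. By induction, the total is at most $g+2(2^{w-g}-1)\le2^w-1$.

For the lemma, at most $K$ of the edges leave $Q$. The others go from $L$ to $R=Q\setminus L$. By (2), $d^+(R)\le2K$, so the claim applies with $w\le3K$. ∎

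### 4.2 Configurations

A **configuration of level $(p,q)$** consists of vertex sets $A,S,T$, a set $\Gamma$ of edges with witnesses, and two families $\mathcal L,\mathcal R$ of subsets of $V\setminus A$. They must satisfy the following conditions.

- **(C1)** Every $e\in\Gamma$ has $s_e,t_e\in A$ and $S\subseteq X_e\subseteq V\setminus T$.
- **(C2)** For distinct $u,v\in A$, we have $\lambda(u,T\cup\{v\})\ge p$ and $\lambda(S\cup\{v\},u)\ge q$.
- **(C3)** Every member of $\mathcal L$ has in-degree at most $K$. Their union contains every tail and no head of $\Gamma$.
- **(C4)** Every member of $\mathcal R$ has out-degree at most $K$. Their union contains every head and no tail of $\Gamma$.

The *size* of the configuration is $N=|\mathcal L|+|\mathcal R|$. Reversing the graph swaps $S$ with $T$, $\mathcal L$ with $\mathcal R$, and $p$ with $q$. If $\Gamma\ne\emptyset$, then (C1) and (C2) imply $p,q\le k$.

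**Proposition 9.** Take a configuration of level $(p,q)$ and size $N$. Let $r\in A$ and $\Gamma'=\{e\in\Gamma:r\notin X_e\}$. After discarding at most $2K^2cN$ edges, $\Gamma'$ can be partitioned into the edge sets of configurations of level $(p+1,q)$ whose total size is at most $3KN$.

*Proof.* Put $T'=T\cup\{r\}$, and define the sets $Z_v$ with respect to $T'$.

**Step 1: auxiliary certificates.** Let $e=(a,b)\in\Gamma'$ have witness $(s,t,X)$. Since $X$ is an $s$–$T'$ cut, $d^+(Z_s)\le k$.

If $e$ leaves some minimum $s$–$T'$ cut $X'_e$, call $e$ *outer*. Give it the auxiliary certificate $(s,T',X'_e)$.

Otherwise call $e$ *inner*. Then $X$ is not a minimum $s$–$T'$ cut, so
$$d^+(Z_s)<d^+(X)=\kappa(s,t).$$
It follows that $t\in Z_s$. Hence $d^+(Z_t)\le d^+(Z_s)<\kappa(s,t)$, and so $s\in Z_t$. Lemma 5 gives $Z_s=Z_t$. Denote this set by $Z(e)$.

The set $X\cap Z(e)$ is an $s$–$t$ cut, and $X\cup Z(e)$ is an $s$–$T'$ cut. By (1), both are minimum and $d(X,Z(e))=0$. As $e$ is inner, it does not leave the union, so $b\in Z(e)$. Then $d(X,Z(e))=0$ gives $a\in Z(e)$. Give $e$ the auxiliary certificate $(s,t,X'_e)$, where $X'_e=X\cap Z(e)$.

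Every auxiliary cut avoids $T'$. The auxiliary certificates are used only in Step 2.

**Step 2: distributing $\mathcal L$.** Assign each edge of $\Gamma'$ to one member of $\mathcal L$ containing its tail. Fix $L\in\mathcal L$. List its inner edges by nondecreasing $|Z(e)|$, followed by its outer edges. Scan the list, and *select* an edge if its tail lies in no auxiliary cut of a previously selected edge.

Remove the selected cuts from $L$ one at a time. Each selected edge leaves both its own cut and what currently remains of $L$. By Lemma 3(2), every removal lowers the in-degree. So at most $K$ edges are selected.

For each selected edge $f$, discard every listed edge whose tail lies in $X'_f$ and whose auxiliary sink set avoids $X'_f$. By Lemma 8, this discards at most $Kc$ edges for $L$.

Every listed edge $e$ has its tail in $X'_f$ for some selected $f$ no later than $e$. Hence all outer edges are discarded. If an inner edge $e$ survives, then $f$ is inner and $t_e\in X'_f\subseteq Z(f)$. Lemma 5 gives $Z(e)\subseteq Z(f)$, and the order of the list forces equality. So the surviving edges of $L$ have at most $K$ distinct sets $Z(e)$.

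Let $\mathcal Z$ be the family of distinct sets $Z(e)$ over all surviving edges. For $Z\in\mathcal Z$, define:

- $\Gamma_Z$, the surviving edges with $Z(e)=Z$;
- $\mathcal L_Z$, the members of $\mathcal L$ to which these edges were assigned;
- $A_Z=\{v\in A\setminus T':Z_v=Z\}$.

We have shown that
$$|\mathcal Z|\le\sum_Z|\mathcal L_Z|\le K|\mathcal L|.\tag{4}$$

With the original witnesses, $(A_Z,S,T',\Gamma_Z)$ satisfies (C1). For distinct $u,v\in A_Z$, every minimum $u$–$T'$ cut contains $Z$, and hence contains $v$. Since $u\ne r$,
$$\lambda(u,T'\cup\{v\})\ge\lambda(u,T')+1\ge p+1.$$
The second inequality in (C2) is inherited. So (C2) holds at level $(p+1,q)$.

**Step 3: covering the heads.** Call a set *$Z$-admissible* if it avoids $A_Z$ and has out-degree at most $K$. We will cover the heads of each $\Gamma_Z$ by $Z$-admissible sets, using few sets in total.

Remove the members of $\mathcal Z$ one at a time, as follows. Apply Lemma 6 to the currently inclusion-maximal members. It gives a maximal member $Z$ whose intersection $O_Z$ with the union of the other maximal members has $d^+(O_Z)\le2k$. Remove $Z$. The members that become maximal through this removal are the *children* of $Z$.

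This defines a rooted forest on $\mathcal Z$ in which each child is a proper subset of its parent. By Lemma 5, a member of $\mathcal Z$ that meets $A_Z$ contains $Z$. Hence $O_Z$ and all children of $Z$ avoid $A_Z$.

For $v\in\bigcup\mathcal Z$, let $h(v)$ be the last removed member containing $v$. We claim that
$$v\in Z\setminus O_Z\quad\Longrightarrow\quad h(v)\text{ is $Z$ or a descendant of $Z$}.\tag{5}$$
Let $Z'\ni v$ be removed after $Z$. Just before $Z$ was removed, $Z'$ was not maximal, since $v\notin O_Z$. So $Z'$ has a parent, which is either $Z$ or a set removed after $Z$. That parent also contains $v$. Following parents therefore leads to $Z$, which proves (5).

For $R\in\mathcal R$, let $N^+(R)$ be the set of heads of the edges leaving $R$. Mark $h(v)$ for every $v\in N^+(R)\cap\bigcup\mathcal Z$. This marks at most $K$ nodes of the forest. Call $Z$ *special for $R$* if it is marked, or if at least two of its child subtrees contain marked nodes. At most $2K$ nodes are special for $R$.

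If $Z$ is not special for $R$, then (5) gives
$$N^+(R)\cap Z\subseteq O_Z\cup C,\tag{6}$$
where $C$ is a single child of $Z$ or the empty set.

For each $Z$, and each $C$ that is a child of $Z$ or empty, define
$$M_{Z,C}=O_Z\cup C\cup\bigcup\{R\cap Z: R\in\mathcal R\text{ satisfies (6) for this }C\}.$$
By (6), every edge leaving $M_{Z,C}$ leaves $O_Z$, $C$, or $Z$. So $d^+(M_{Z,C})\le2k+k+k=K$. The set also avoids $A_Z$, so it is $Z$-admissible.

Let $\mathcal R_Z$ consist of the sets $M_{Z,C}$, together with all $R\in\mathcal R$ for which $Z$ is special. All these sets are $Z$-admissible. They cover the heads of $\Gamma_Z$, because each such head lies in $R\cap Z$ for some $R\in\mathcal R$. Moreover,
$$\sum_Z|\mathcal R_Z|\le2|\mathcal Z|+2K|\mathcal R|.\tag{7}$$

**Step 4: removing tails from the new sets.** The only condition still missing is that members of $\mathcal R_Z$ contain no tails. We enforce it separately for each $Z$.

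Suppose some $L\in\mathcal L_Z$ and some $Z$-admissible set $Q$ satisfy $d^-(L\setminus Q)<d^-(L)$. Discard the edges of $\Gamma_Z$ with tail in $L\cap Q$, and replace $L$ by $L\setminus Q$. This preserves (C3). By Lemma 8, applied with the original witnesses, it discards at most $c$ edges. Repeat as long as possible. Each member of $\mathcal L_Z$ is replaced at most $K$ times.

When the process stops, (2) gives $d^+(Q\setminus L)\le d^+(Q)$ for every $L\in\mathcal L_Z$ and every $Z$-admissible $Q$. Thus $Q\setminus L$ is again $Z$-admissible.

We may therefore subtract all members of $\mathcal L_Z$, one at a time, from every member of $\mathcal R_Z$. By (C3), this removes all tails and no heads. Now (C4) holds as well.

**Totals.** By (4), Steps 2 and 4 discard at most $(Kc+K^2c)|\mathcal L|\le2K^2cN$ edges. By (4) and (7), the new configurations have total size at most $3K|\mathcal L|+2K|\mathcal R|\le3KN$. ∎

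### 4.3 Completing the proof

Put $F_0=0$ and $F_h=4K^2c+6KF_{h-1}$. We claim that a configuration of size $N$ with $p+q\ge2k+1-h$ has at most $F_hN$ edges.

For $h=0$, either $p>k$ or $q>k$, so there are no edges. For $h>0$, assume $\Gamma\ne\emptyset$ and choose $r\in A$. Apply Proposition 9 to the edges with $r\notin X_e$. Apply it in the reversed graph to the edges with $r\in X_e$. By induction,
$$|\Gamma|\le2\left(2K^2cN+3KNF_{h-1}\right)=F_hN.$$

It remains to build a first configuration. Given $G$, add two new vertices $v^-,v^+$ for each vertex $v$. Add $k$ parallel edges $v^-\to v$ and $k$ parallel edges $v\to v^+$. Replace each original edge $(a,b)$ by $(a^+,b^-)$.

Any collection of at most $k$ edge-disjoint simple paths in $G$ lifts to edge-disjoint paths in the new graph. Any set $X$ lifts, by taking all three copies of its vertices, to a set with the same out-degree. Hence witnesses lift to witnesses.

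Let $\Gamma$ consist of the images of the $k$-critical edges of $G$. Take
$$A=V(G),\qquad S=T=\emptyset,\qquad \mathcal L=\{\{v^+\}:v\in A\},\qquad \mathcal R=\{\{v^-\}:v\in A\}.$$
This is a configuration of level $(0,0)$ and size $2n$. Therefore
$$|\Gamma|\le2nF_{2k+1}\le8K^2c\,(6K)^{2k+1}\,n=(2k)^{O(k)}n.$$
This proves Theorem 2. ∎

## References

1. D. Bilò, G. D'Angelo, L. Gualà, S. Leucci, G. Proietti, M. Rossi. *Finding single-source shortest p-disjoint paths: fast computation and sparse preservers.* arXiv:2106.12293.
2. D. Chakraborty, K. Choudhary. *New extremal bounds for reachability and strong-connectivity preservers under failures.* arXiv:2004.12890.
3. J. Chen, Y. Liu, S. Lu. *An improved parameterized algorithm for the minimum node multiway cut problem.* Algorithmica 55 (2009).
4. C. K. Cheng, T. C. Hu. *Ancestor tree for arbitrary multi-terminal cut functions.* Annals of Operations Research 33 (1991).
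5. M. Dalmazzo. *Nombre d'arcs dans les graphes k-arc-fortement connexes minimaux.* C. R. Acad. Sci. Paris (1977).
6. L. Georgiadis, G. F. Italiano, L. Laura, N. Parotsidis. *2-edge connectivity in directed graphs.* arXiv:1407.3041.
7. L. Georgiadis, E. Kipouridis, E. Kosinas, C. Papadopoulos, N. Parotsidis. *Computing the (k+2)-edge-connected components in k-edge-connected digraphs in subquadratic time.* ICALP 2026; arXiv:2604.27474.
8. G. Hoppenworth, T. Saranurak, B. Wang. *Near-optimal fault-tolerant strong connectivity preservers.* FOCS 2025; arXiv:2510.02562.
9. W. Lee, C. Fan. *Optimal-size strong connectivity preservers under two edge failures in subcubic time.* arXiv:2611.16313.
10. L. Lovász. *Connectivity in digraphs.* Journal of Combinatorial Theory, Series B 15 (1973).
11. H. Nagamochi, T. Ibaraki. *A linear-time algorithm for finding a sparse k-connected spanning subgraph of a k-connected graph.* Algorithmica 7 (1992).
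12. C. P. Schnorr. *Bottlenecks and edge connectivity in unsymmetrical networks.* SIAM Journal on Computing 8 (1979).
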